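\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\X{\mathcal{X}}
\def\oX{\overline{\mathcal{X}}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\sZ{\mathsf{Z}}
\def\sF{\mathsf{F}}
\def\sH{\mathsf{H}}
\def\sC{\mathsf{C}}
\def\DR{\mathsf{DR}}
\def\DRL{\mathrm{DRL}}
\def\DRC{\mathrm{DRC}}
\def\gl{\mathrm{gl}}
\def\res{\mathrm{res}}
\def\pr{\mathrm{pr}}
\def\Res{\operatorname{Res}}
\def\Aut{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Strata of differentials: roots and components]{Classes of strata of differentials on moduli of roots, and classes of their components}
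\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stratum of $k$-differentials lifts canonically to a moduli space of $r$-th roots. We prove that the class of the lift is tautological and computable if $r$ divides $2k$, and that in genus at least $5$ it is never tautological otherwise. In particular, the classes of strata with spin parity are tautological already on the moduli space of spin curves; the theorem of Holmes, Politopoulos and Sauvaget follows by push-forward. We also prove that every connected component of every stratum has a tautological class in $\oM_{g,n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata of $k$-differentials and their lifts}
We work over $\CC$, and Chow groups have rational coefficients. Fix $g,n\geq 0$ with $2g-2+n>0$, an integer $k\geq 1$, and $a\in\ZZ^n$. On a pointed curve $(C,x_1,\ldots,x_n)$ put
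$$\omega_a=\omega_{\log}^{\otimes k}\Big(-\sum a_ix_i\Big).$$
If $|a|=\sum a_i$ equals $k(2g-2+n)$, the \emph{stratum} $\M_g(a,k)\subset\M_{g,n}$ is the zero scheme of the Abel--Jacobi section $\omega_a$. Its points carry a $k$-differential of order $a_i-k$ at $x_i$. We write $\oM_g(a,k)$ for its closure, and we drop $k$ from all notation when $k=1$. We call $a$ \emph{holomorphic} if its entries are positive multiples of $k$. Strata are smooth of codimension $g$, except that for holomorphic $a$ the open and closed part $\M_g(a/k)$ is smooth of codimension $g-1$ \cite{Pol,Sch}.

When $k$ and all $a_i$ are odd, each point of the stratum determines a theta characteristic. Holmes, Politopoulos and Sauvaget \cite[Theorem 1.1]{HPS} proved that the difference $[\oM_g(a,k)]^\pm$ of the classes of the even and odd parts is tautological and computable. This difference records neither the theta characteristic itself nor the individual components of the stratum. We strengthen their theorem in both directions.

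Let $r\geq1$ divide $\deg\omega_a$. Let $\X^r_g(a,k)\to\M_{g,n}$ be the \'etale cover of degree $r^{2g}$ that parametrizes the classes $L\in\mathrm{Pic}(C)$ with $L^{\otimes r}\simeq\omega_a$, and let
$$\epsilon\colon\oX=\oX^r_g(a,k)\longrightarrow\oM_{g,n}$$
be the normalization of $\oM_{g,n}$ in this cover. It has the same coarse space, hence the same Chow groups, as the usual compactifications of the moduli space of roots. For a stable graph $\Gamma$, let $\oX_\Gamma$ be the reduced fiber product $\oX\times_{\oM_{g,n}}\oM_\Gamma$. A \emph{decorated stratum} is the push-forward to $\oX$ of $P\cap[Y]$, where $Y$ is a component of some $\oX_\Gamma$ and $P$ is a monomial in the $\psi$- and $\kappa$-classes of $\oM_\Gamma$. A class is \emph{tautological} if it is a linear combination of decorated strata.

The trivial root $L=\cO_C$ is a section of $\epsilon$ over the stratum. We call the closure of its image the \emph{lift} of the stratum, and we denote its class by
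$$\sZ^r_g(a,k)\in A_*\big(\oX^r_g(a,k)\big).$$

\begin{theorem}\label{thm:main}
Let $k,r\geq 1$.
\begin{enumerate}
\item If $r$ divides $2k$, then $\sZ^r_g(a,k)$ is tautological and explicitly computable for all $g$ and $a$.
\item If $r$ does not divide $2k$, then $\sZ^r_g(a,k)$ is non-tautological for every non-empty stratum of genus $g\geq5$.
\end{enumerate}
\end{theorem}

Here \emph{computable} means that a finite recursion produces the class from double ramification cycles and fundamental classes of components, by the operations of Lemma~\ref{lem:operations}.

The value $r=2$ is allowed for every $k$ and $a$. If $k$ and all $a_i$ are odd, then
$$L\mapsto L\otimes\omega_C^{\otimes(1-k)/2}\Big(\sum\tfrac{a_i-k}{2}\,x_i\Big)$$
identifies $\oX^2_g(a,k)$ with the moduli space of spin curves. Restricting $\sZ^2_g(a,k)$ to its even and odd components and applying $\epsilon_*$ gives the theorem of \cite{HPS}. The case $r=k$ gives the strata of Prym-canonical and paracanonical divisors on moduli spaces of curves with a torsion line bundle.

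\begin{theorem}\label{thm:components}
For all $g$, $k$ and $a$, the closure of every connected component of $\M_g(a,k)$ has a tautological class in $A^*(\oM_{g,n})$. There is an algorithm that computes this class, except possibly for the components of the eleven sporadic strata listed in Section~\ref{sec:components} and their preimages under forgetful maps.
\end{theorem}

The common generalization of these two theorems is false.

\begin{proposition}\label{pr:hyp}
For odd $g\geq7$, the lift to the moduli space of spin curves of the hyperelliptic component of $\M_g((g,g))$ has a non-tautological class.
\end{proposition}

\subsubsection*{Previous results}
For $r=1$, classes of strata were computed by Sauvaget \cite{Sau} when $k=1$, and through double ramification cycles in \cite{FarPan,Sch,HolSch,BHPSS}. The refinement by parity is due to \cite{HPS}, after a conditional algorithm of Wong \cite{Wong}. On the moduli space of spin curves, Farkas \cite{Far} and Farkas--Verra \cite{FarVer} computed two divisors that are images of strata, and Carasca \cite{Car} showed that the strata are tautological on an open part of the moduli space of odd spin curves of genus $5$. Theorem~\ref{thm:components} rests on the classification of components completed by Apisa and Aygun \cite{AA}, and on results of Faber--Pandharipande \cite{FabPan}, Canning--Larson \cite{CL}, and \cite{HPS,Wong}.

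\subsubsection*{Remaining questions}
We do not compute the sporadic classes in Theorem~\ref{thm:components}. When $r\nmid 2k$, all lifts are tautological in genus at most $1$ by Lemma~\ref{lem:reduction}, and a non-tautological one exists in genus $2$ by Lemma~\ref{lem:genus2}. We do not classify the tautological lifts for $2\leq g\leq4$.

\subsubsection*{The approach}
Theorem~\ref{thm:main}(1) follows from two identities, stated below. The first reduces the problem to holomorphic $1$-differentials. The second reduces it further to the fundamental class of the space of odd spin curves. Segre classes of cones of spin sections are not needed.

\subsection{Double ramification cycles on moduli of roots}
Throughout the paper we put
$$d=r/\gcd(r,k),$$
so that $r$ divides $2k$ if and only if $d\leq2$. The space $\oX^d_g(a)$ is a union of components of $\oX^r_g(ka,k)$; see Section~\ref{ssec:roots}.

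A \emph{twist} on a stable graph $\Gamma$ is an integer-valued function $I$ on half-edges that equals $a$ on the legs, takes opposite values on the two halves of each edge, and sums to $k(2g(v)-2+n(v))$ at each vertex $v$. We write $I(v)$ for the vector of values at $v$, and $I(e)$ for the absolute value on an edge. A \emph{simple star graph} is a pair $(\Gamma,I)$ with a vertex $v_0$ such that each edge joins $v_0$ to a vertex of $V_{\rm out}=V\setminus\{v_0\}$, and $I(v)$ is holomorphic for all $v\in V_{\rm out}$. The trivial graph is allowed. Put
$$\sH^r_g(a,k)=\sum_{(\Gamma,I)}\frac{\prod_eI(e)}{k^{|V_{\rm out}|}\,|\Aut(\Gamma,I)|}\;\gl_{\Gamma,I}\Big(\sZ^r_{g(v_0)}(I(v_0),k)\otimes\bigotimes_{v\in V_{\rm out}}\sZ^d_{g(v)}(I(v)/k)\Big).$$
The sum runs over simple star graphs. The operator $\gl_{\Gamma,I}$, defined in Section~\ref{ssec:boundary}, averages over all ways of gluing roots given on the vertices. Let $\DR^r_g(a,k)$ be the double ramification cycle of the universal root. It is tautological and computable (Lemma~\ref{lem:DRtaut}).

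\begin{theorem}\label{thm:star}
For all $k,r\geq1$,
$$\DR^r_g(a,k)-\sH^r_g(a,k)=\begin{cases}0&\text{if $a$ is not holomorphic,}\\ \DR^d_g(a/k)-\sH^d_g(a/k)&\text{if $a$ is holomorphic.}\end{cases}$$
\end{theorem}

For $r=1$, the first case is the theorem of Holmes and Schmitt \cite{HolSch}. The second is the graph-sum identity proposed as Conjecture~A$'$ in \cite{Sch}, and we treat it along the lines suggested in \cite[\S1.5]{HolSch}.

\begin{lemma}\label{lem:reduction}
Fix $d$ and $g_0$. Suppose that $\sZ^d_g(a)$ is tautological and computable for all $g\leq g_0$ and all positive $a$. Then so is $\sZ^r_g(a,k)$ for all $g\leq g_0$, all $a$, and all $(k,r)$ with $r/\gcd(r,k)=d$.
\end{lemma}

\begin{proof}
The trivial graph contributes $\sZ^r_g(a,k)$ to $\sH^r_g(a,k)$. Vertices in $V_{\rm out}$ have positive genus, so $g(v_0)<g$ in every other term of $\sH^r_g(a,k)$, and in every non-trivial term of $\sH^d_g(a/k)$. We conclude by induction on $g$, using Theorem~\ref{thm:star} and Lemma~\ref{lem:operations}.
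\end{proof}

\subsection{Square roots and holomorphic differentials}\label{ssec:introF}
Let $k=1$, $r=2$ and $g\geq2$. If $2g-2+n-|a|=2N$ for an integer $N\geq0$, put
$$\sF_g(a)=\frac1{N!}\,\pi_{N*}\,\sZ^2_g(a,3^N)\in A_*\big(\oX^2_g(a)\big),$$
where $\pi_N$ forgets the last $N$ markings, which are double zeros. For $T\subset\{1,\ldots,n\}$ with $|T|\geq2$, put $a_T=1+\sum_{i\in T}(a_i-1)$. Let $a/T$ be obtained from $a$ by replacing the entries indexed by $T$ with the single entry $a_T$. Let
$$\zeta_T\colon\oX^2_g(a/T)\times\oM_{0,|T|+1}\to\oX^2_g(a)$$
attach a rational tail, and abbreviate $\zeta_{T*}(\alpha\otimes1)$ to $\zeta_{T*}\alpha$. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is tautological and computable.

\begin{theorem}\label{thm:recursion}
Suppose that $\sZ^2_{g'}(b)\equiv0$ for all $g'<g$ and all $b$. If $a_1\geq0$, $a_2,\ldots,a_n>0$ and $N\geq1$, then
$$2\,\sF_g(a_1+2,a_2,\ldots,a_n)\equiv a_1\psi_1\,\sF_g(a)-\sum_{T\ni1,\ |T|\geq2}a_T\,\zeta_{T*}\sF_g(a/T).$$
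\end{theorem}

Recursions that absorb one unmarked zero at a time appear in \cite{Sau} and \cite[\S5.4]{HPS}. We derive this one from the emptiness of strata with a single simple pole, an idea of Farkas and Pandharipande \cite{FarPan}. As noted in \cite{HPS}, that idea does not apply to signed classes, because such strata have no parity. It does apply to lifts, which are defined for all $a$.

\section{Moduli of roots and tautological classes}

This section describes the boundary of $\oX$ and the operations on tautological classes.

\subsection{The moduli space of roots}\label{ssec:roots}
Chiodo \cite{Chi} constructed a smooth proper stack of $r$-th roots of $\omega_a$ on stable curves with stabilizer $\mu_r$ at each node. If $t_e$ is the smoothing parameter of a node $e$, then the $t_e^{1/r}$ are part of a system of coordinates on it. The space $\oX$ is obtained from this stack by dividing out the automorphisms that act trivially on the stable curve. So $\oX$ is locally the quotient of a polydisc by a finite group acting diagonally on the $t_e^{1/r}$. Hence $\epsilon$ is finite and flat, and each $\oX_\Gamma$ is normal, and finite and flat over $\oM_\Gamma$. Over curves of compact type, $\epsilon$ is \'etale.

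We use three identifications. Each is clear over smooth curves and extends by normality.
\begin{enumerate}
\item[(a)] The map $L\mapsto L(-\sum b_ix_i)$ identifies $\oX^r_g(a,k)$ with $\oX^r_g(a+rb,k)$.
\item[(b)] If $a_{n+1}-k$ is divisible by $r$, then $\oX^r_g((a,a_{n+1}),k)=\oX^r_g(a,k)\times_{\oM_{g,n}}\oM_{g,n+1}$. The first projection is the \emph{forgetful map}.
\item[(c)] The map $L\mapsto L^{\otimes k/\gcd(r,k)}$ identifies $\oX^d_g(a)$ with a union of components of $\oX^r_g(ka,k)$. It is injective because the exponent is prime to $d$, and it preserves trivial roots.
\end{enumerate}

\subsection{Stratification}\label{ssec:boundary}
Consider a root on an orbifold curve with graph $\Gamma$, and let $\tilde x_h$ be the orbifold point on the branch $h$ of a node. On the normalized component $C_v$, the root has the form $L_v(\sum_hw(h)\tilde x_h)$. Here $w(h)$ is well defined modulo $r$, and $L_v$ is an $r$-th root of $\omega_{w(v)}$ on the coarse curve, where $w=a$ on the legs. The \emph{weighting} $w$ is locally constant and splits $\oX_\Gamma$ into open and closed pieces $\oX_{\Gamma,w}$.

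Every tuple $(L_v)$ can be glued. Two gluings differ by an element of the group
$$G_\Gamma=H^1(\Gamma,\mu_r)\subset\mathrm{Pic}(C),$$
which acts by tensor product. We obtain a morphism
$$\nu\colon\oX_{\Gamma,w}\to\prod_v\oX^r_{g(v)}(w(v),k),$$
which is the quotient by $G_\Gamma$. Indeed this holds over the interior of $\oM_\Gamma$, and both sides are normal and finite over $\oM_\Gamma$.

By \cite[Example 1.7.6]{Ful}, every class $\alpha$ on the product equals $\nu_*\tilde\alpha$ for a unique $G_\Gamma$-invariant class $\tilde\alpha$. We define $\gl_{\Gamma,w}(\alpha)$ as the push-forward of $\tilde\alpha$ to $\oX$. In the other direction, let $\zeta_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$ be the gluing map. For a class $\beta$ on $\oX$ we put
$$\res_{\Gamma,w}(\beta)=\nu_*\big((\zeta_\Gamma^!\beta)|_{\oX_{\Gamma,w}}\big).$$

\begin{lemma}\label{lem:limit}
Let $C$ be a family of stable curves over a disc with parameter $t$, smooth for $t\neq0$. Let $P$ be a line bundle on $C$ that is trivial on the central fiber, with $P^{\otimes r}\simeq\omega_a(-D)$ for a Cartier divisor $D$ supported on that fiber. Write the equation of $D$ at a node as $t^jx^{I(h)}$, where $x$ is a coordinate on the branch $h$. Then $I$ is a twist and each $\omega_{I(v)}$ is trivial. The limit of $P$ in $\oX$ has weighting $I$ modulo $r$, and $\nu$ maps it to the tuple of trivial roots of the $\omega_{I(v)}$.
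\end{lemma}

\begin{proof}
Make the base change $t=s^r$ and pass to the orbifold curve, where $x=\tilde x^r$. Then $D=rD'$, where $D'$ has equation $s^j\tilde x^{I(h)}$. The limit root is $P(D')$, and it restricts to $\cO(\sum_hI(h)\tilde x_h)$ on $C_v$.
\end{proof}

With $P=\cO_C$, the lemma applies to every point of the lift of a stratum.

\subsection{Tautological classes}

\begin{lemma}\label{lem:operations}
Tautological classes are preserved by $\epsilon_*$, by multiplication by $\psi$- and $\kappa$-classes, by restriction to a union of components, and by push-forward under forgetful maps. The operator $\gl_{\Gamma,w}$ maps exterior products of tautological classes to tautological classes. The operator $\res_{\Gamma,w}$ maps tautological classes to sums of such products.
\end{lemma}

\begin{proof}
The first three assertions follow from the definition. Next, suppose that forgetting a leg turns $\Gamma$ into $\Gamma'$. The map $\oM_\Gamma\to\oM_{\Gamma'}$ is flat with irreducible general fiber. By (b), each component of $\oX_\Gamma$ is the base change of a component of $\oX_{\Gamma'}$. So the usual push-forward formulas apply.

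Now let $P\cap[Y]$ be a decorated stratum with graph $\Gamma'$. By \cite[Appendix A]{GP}, the fiber product of $\oM_\Gamma$ and $\oM_{\Gamma'}$ is a disjoint union of spaces $\oM_{\Gamma''}$, with excess classes that are polynomials in $\psi$-classes. Since $Y\to\oM_{\Gamma'}$ is finite and flat, $\zeta_\Gamma^!(P\cap[Y])$ is a combination of decorated components of the $\oX_{\Gamma''}$. The map $\nu$ sends each such component finitely onto a product of strata. This proves the claim for $\res$.

Conversely, given a product of decorated strata, take the sum of all the components lying over it, with the same decoration. This class is $G_\Gamma$-invariant, and $\nu_*$ maps it to a positive multiple of the product. This proves the claim for $\gl$.
\end{proof}

\section{DR cycles: star graphs and roots}

In this section we prove Theorem~\ref{thm:star}. We first find the components of the double ramification locus and their multiplicities, and then locate them in $\oX$.

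\subsection{The resolved Abel--Jacobi map}
Let $\cJ\to\oM_{g,n}$ be the Jacobian of line bundles of multidegree zero. We recall the following from \cite{Hol,MW}; see also \cite[\S3 and \S4.1]{HPS}.

There is a normal toroidal birational model $\M^\diamond\to\oM_{g,n}$ on which $\omega_a$ extends to a finite morphism $\sigma\colon\M^\diamond\to\cJ$. The fiber of $\M^\diamond$ over a curve with graph $\Gamma$ is a union of orbits $T_I$ of the torus $(\CC^*)^{E(\Gamma)}$ that rescales the $t_e$. These are indexed by the twists $I$ that are the slopes of a piecewise linear function for some positive edge lengths; in particular $I$ vanishes on loops. For $p\in T_I$, the line bundle $\sigma(p)$ restricts to $\omega_{I(v)}$ on $C_v$. Rescaling $t_e$ by $\lambda_e$ multiplies its gluing at $e$ by $\lambda_e^{I(e)}$. The locus $\DRL=\sigma^{-1}(0)$ is proper and carries the Gysin class $\DRC$, of dimension $2g-3+n$.

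For a simple star graph, put $j_e=I(e)/k$. For $v\in V_{\rm out}$, let $m_v$ be the least common multiple of the $j_e$ over the edges at $v$. The cone of $I$ is spanned by the primitive vectors $(m_v/j_e)_{e\to v}$, which have disjoint supports. So $\M^\diamond$ is smooth along $T_I$, with boundary coordinates $\tau_v$ such that
$$t_e=u_e\,\tau_v^{m_v/j_e}\qquad(e\to v,\ u_e\text{ a unit}).$$

Let $\mathcal Y=\{(p,P)\in\M^\diamond\times_{\oM_{g,n}}\cJ: P^{\otimes r}=\sigma(p)\}$. It is \'etale over $\M^\diamond$, hence normal, and it contains $\X^r_g(a,k)$ as a dense open substack. So it has a morphism $\rho\colon\mathcal Y\to\oX$. We embed $\DRL$ in $\mathcal Y$ as the locus $P=\cO$, and define
$$\DR^r_g(a,k)=\rho_*\DRC.$$

\begin{lemma}\label{lem:DRtaut}
The class $\DR^r_g(a,k)$ is tautological and computable.
\end{lemma}

\begin{proof}
Multiplication by $r$ on $\cJ$ is \'etale, so $\DRC$ is also the Gysin pull-back of the zero section under $P\colon\mathcal Y\to\cJ$. The map $(\rho,P)$ is proper, and birational onto the closure of the graph of the universal root. Hence $\DR^r_g(a,k)$ is the intersection of this closure with the zero section.

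On Chiodo's stack, the universal root extends to a line bundle $\mathcal L$ on the minimal resolution $\pi$ of the universal stable curve. The double ramification cycle of $\mathcal L$ is the same intersection, because its resolved Abel--Jacobi map is also proper \cite{MW}. By \cite[Theorem 7]{BHPSS}, this cycle is an explicit polynomial in $\pi_*(c_1(\mathcal L)^2)$ and in boundary strata decorated by Chern roots of their normal bundles. Since $\mathcal L^{\otimes r}$ differs from $\omega_a$ by a vertical divisor, $\pi_*(c_1(\mathcal L)^2)$ is a combination of $\kappa_1$, the $\psi_i$ and boundary divisors. The resulting tautological formula is due to Holmes and Orecchia \cite[\S5]{HO}; see \cite[\S2.3]{HPS} for spin curves.
\end{proof}

Suppose that $a$ is holomorphic. The model $\M^\diamond$ for $(a/k,1)$ is the open part of the model for $(a,k)$ where the twist is divisible by $k$. On it, the two maps $\sigma$ differ by multiplication by $k$, which is \'etale. Hence the double ramification locus $\DRL_1$ of $(a/k,1)$ is open in $\DRL$, with the same Gysin class. It is also closed, being proper. The two maps $\rho$ agree on it under (c). If $a$ is not holomorphic we put $\DRL_1=\emptyset$.

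\subsection{Components and multiplicities}
The arguments of this subsection follow \cite{FarPan,Sch,HolSch}. We include them because we need the holomorphic case, which is excluded in \cite{HolSch}.

\begin{lemma}\label{lem:dim}
Let $I$ be a twist on $\Gamma$, and let $Y$ be a component of $\prod_v\M_{g(v)}(I(v),k)$. Call $v$ \emph{abelian} if its $k$-differential is the $k$-th power of a holomorphic $1$-form. Then
$$\dim Y=2g-2+n-\#\{\text{non-abelian vertices}\},$$
and every edge is incident to a non-abelian vertex.
\end{lemma}

\begin{proof}
The factor at $v$ has dimension $2g(v)-2+n(v)$ if $v$ is abelian, and one less otherwise. Every edge has a half-edge $h$ with $I(h)\leq0$.
\end{proof}

\begin{lemma}\label{lem:res}
On a component of a stratum, choose local $k$-th roots of the $k$-differential at its poles of order divisible by $k$. If the $k$-differential is not a $k$-th power, the residues of these roots satisfy no linear relation with constant coefficients. If it is a $k$-th power, the only relation is the residue theorem for a global root.
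\end{lemma}

\begin{proof}
Let $\widehat C$ be a connected component of the canonical cover, with poles $\widehat P$ and remaining marked points $\widehat Z$. Periods identify the cone over the stratum, locally, with an eigenspace of the deck group in $H^1(\widehat C\setminus\widehat P,\widehat Z)$ \cite[\S2]{BCGGM2}. The residue map sends this cohomology group equivariantly onto the hyperplane of vectors of sum zero in $\CC^{\widehat P}$. This hyperplane contains every eigenspace of $\CC^{\widehat P}$ with a non-trivial character.
\end{proof}

For a simple star graph, let $W_{\Gamma,I}\subset\DRL$ be the locus of points with twisted graph $(\Gamma,I)$ such that $C_v$ lies in $\M_{g(v)}(I(v)/k)$ for all $v\in V_{\rm out}$. Consider a curve in
$$\M_{\Gamma,I}=\M_{g(v_0)}(I(v_0),k)\times\prod_{v\in V_{\rm out}}\M_{g(v)}(I(v)/k).$$
Over it, $\sigma$ maps $T_I$ to the torus $H^1(\Gamma,\CC^*)$ by a translate of an isogeny with kernel $\prod_e\mu_{I(e)}/\prod_v\mu_{km_v}$. Hence
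\begin{equation}\label{eq:degree}
W_{\Gamma,I}\to\M_{\Gamma,I}/\Aut(\Gamma,I)\quad\text{is finite \'etale of degree}\quad\frac{\prod_eI(e)}{\prod_{v\in V_{\rm out}}km_v}.
\end{equation}
Since strata are smooth, the same description shows that the equations $\tau_v=0$ cut out $W_{\Gamma,I}$ in $\DRL$ locally, with its reduced structure. Define the cycle
$$\sC(a,k)=\sum_{(\Gamma,I)}\Big(\prod_{v\in V_{\rm out}}m_v\Big)\,[\overline W_{\Gamma,I}].$$

\begin{proposition}\label{pr:mult}
The classes $\DRC$ and $\sC(a,k)$ agree on $\DRL\setminus\DRL_1$.
\end{proposition}

\begin{proof}
Let $W$ be a component of $\DRL\setminus\DRL_1$, with generic twisted graph $(\Gamma,I)$. It has dimension at least $2g-3+n$ and is finite over $\oM_{g,n}$. By Lemma~\ref{lem:dim}, at most one vertex is non-abelian. If there is none, then $\Gamma$ is trivial and $W\subset\DRL_1$. So there is exactly one, say $v_0$. Then $(\Gamma,I)$ is a simple star graph, possibly with loops added at $v_0$, and $W$ dominates a component of the product of the strata of the vertices.

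A loop imposes a linear relation between the residues at its two branches. By Lemma~\ref{lem:res}, this forces the differential at $v_0$ to be the $k$-th power of a $1$-form with no other pole, and then $W\subset\DRL_1$. So there are no loops, and $W$ is a component of $\overline W_{\Gamma,I}$, of the expected dimension. As $\M^\diamond$ is smooth there, the multiplicity of $\DRC$ along $W$ is the length of the local ring $A$ of $\DRL$ \cite[Proposition 7.1]{Ful}. The maximal ideal of $A$ is generated by the $\tau_v$.

Over an Artin ring, a trivialization of $\sigma$ consists of $k$-differentials $\eta_0$ and $\eta_v$ on the punctured components, with the prescribed orders at the markings. At a node $xy=t_e$, with $x$ the coordinate on $C_v$, they must satisfy
\begin{equation}\label{eq:local}
\eta_v=\Big(f_e\,x^{j_e}\frac{dx}{x}\Big)^k,\qquad\eta_0=\theta_e^k\quad\text{with}\quad\theta_e=-u_e^{j_e}f_e\,y^{-j_e}\frac{dy}{y},
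\end{equation}
for some unit $f_e$. Over $A$, we have $\eta_v=\theta_v^k$ by Hensel's lemma, and we choose $f_e$ so that $\theta_v=f_ex^{j_e}dx/x$. Expand $f_e$ in pure powers of $x$ and $y$, and let $\beta_e$ be the coefficient of $y^{j_e}$. Then $\Res\theta_e=-u_e^{j_e}\beta_e$, while the residue of $\theta_v$ at this node is $\beta_et_e^{j_e}=-\tau_v^{m_v}\Res\theta_e$. The residue theorem for $\theta_v$ gives
$$\tau_v^{m_v}\sum_{e\to v}\Res\theta_e=0.$$
Suppose that the sum vanishes on $W$. By Lemma~\ref{lem:res}, the $\theta_e$ are then restrictions of a single global root of $\eta_0$, which has no other pole. This means that $W\subset\DRL_1$. So the sum is a unit, and $A$ is a quotient of $\CC(W)[\tau_v]/(\tau_v^{m_v})$, with one variable for each $v\in V_{\rm out}$.

It remains to show that the socle element $\prod_v\tau_v^{m_v-1}$ is non-zero in $A$. Let $K$ be an algebraic closure of $\CC(W)$. On the curve over $K$, choose formal coordinates at the nodes in which
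$$\theta_v=x^{j_e}\frac{dx}x,\qquad\theta_e=-u_e^{j_e}(y^{-j_e}+\beta_e)\frac{dy}y.$$
Over $K[\tau_v]/(\tau_v^{m_v})$, keep the punctured components and their differentials constant, and glue in $xy=u_e\tau_v^{m_v/j_e}$. Then \eqref{eq:local} holds with $f_e=1+\beta_ey^{j_e}$, because $y^{j_e}=t_e^{j_e}x^{-j_e}=0$ on the punctured $x$-branch. This is a point of $\DRL$ at which the socle element is non-zero. So $A$ has length $\prod_vm_v$.
\end{proof}

\subsection{Distribution of the roots}
The next proposition generalizes the exchange of parities in \cite[\S4]{HPS}.

\begin{proposition}\label{pr:equi}
We have $\rho_*\sC(a,k)=\sH^r_g(a,k)$.
\end{proposition}

\begin{proof}
Fix a simple star graph and a curve $C$ in $\M_{\Gamma,I}$. Put $H=H^1(\Gamma,\CC^*)$ and
$$T'=\{(p,P)\in T_I\times H:P^{\otimes r}=\sigma(p)\}\subset\mathcal Y.$$
This is a torsor over the connected variety $T_I$ under $H[r]=G_\Gamma$. So $G_\Gamma$ permutes its components transitively. The map $T'\to H$ is finite \'etale, and therefore has the same degree on all components. Hence its fiber over $1$, which is $\DRL\cap T_I$, has the same number of points in each component.

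The map $\rho$ is constant on each component of $T'$, since $\epsilon^{-1}(C)$ is finite. It is also $G_\Gamma$-equivariant. Indeed, elements of $G_\Gamma$ extend to local sections of the \'etale group $\cJ[r]$, and these act compatibly on $\mathcal Y$ and $\oX$ over smooth curves, hence everywhere. So the points of $\DRL\cap T_I$ are equally distributed over one $G_\Gamma$-orbit in $\oX_\Gamma$. By Lemma~\ref{lem:limit}, applied to an arc in $\mathcal Y$, this orbit lies in $\oX_{\Gamma,I}$ and $\nu$ maps it to the tuple of trivial roots.

Thus $\rho_*[\overline W_{\Gamma,I}]$ is a multiple of the class $\gl_{\Gamma,I}(\cdots)$ in the definition of $\sH^r_g(a,k)$. The factor is the degree in \eqref{eq:degree}, divided by $|\Aut(\Gamma,I)|$. Multiplying by $\prod_vm_v$ gives the stated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By Proposition~\ref{pr:mult}, the class $\DRC-\sC(a,k)$ is supported on $\DRL_1$. It is zero if $a$ is not holomorphic. Otherwise $W_{\Gamma,I}\cap\DRL_1=W_{\Gamma,I/k}$, with the same numbers $m_v$, so the class equals the corresponding difference for $(a/k,1)$. Now apply $\rho_*$ and Proposition~\ref{pr:equi}.
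\end{proof}

\section{Strata of holomorphic differentials}

Here we prove Theorem~\ref{thm:recursion} and Theorem~\ref{thm:main}(1). We keep the notation of Section~\ref{ssec:introF} and write $\sZ_g$ for $\sZ^2_g$.

\subsection{Rational tails}

\begin{lemma}\label{lem:tail}
If $a$ is positive, then $\zeta_T^*\sZ_g(a)=\sZ_g(a/T)\otimes1$.
\end{lemma}

\begin{proof}
The left side is an effective cycle of pure codimension $g-1$. By Lemmas~\ref{lem:limit} and~\ref{lem:dim}, its components are among those of the right side. The map $\epsilon$ is \'etale at their generic points, so we may compute multiplicities in $\oM_{g,n}$.

Let $\mathcal C^n$ be the $n$-th fiber power of the universal curve over $\M_g$, and let $\mathcal H\subset\mathcal C^n$ be the zero scheme of $\omega_a$. As a set, $\mathcal H$ is the degeneracy locus of a map from the Hodge bundle to a bundle of rank $2g-2$. So it has codimension at most $g-1$ everywhere. Let $\Delta_T$ be the locus where exactly the markings in $T$ coincide. The scheme $\mathcal H\cap\Delta_T=\M_g(a/T)$ is smooth of codimension $g-1$ in $\Delta_T$. Hence $\mathcal H$ is smooth and transverse to $\Delta_T$ along it. Near the generic points in question, $\oM_{g,n}$ is the blow-up of $\mathcal C^n$ along $\Delta_T$. So all multiplicities are $1$.
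\end{proof}

A relation of the following type on $\oM_{g,n}$ appears in \cite[Lemma 1.9]{HPS}.

\begin{lemma}\label{lem:psi}
Suppose that $\sZ_{g'}(b)\equiv0$ for all $g'<g$ and all $b$. If $a_1\geq0$, $a_2,\ldots,a_n>0$ and $|a|=2g-2+n$, then
\begin{equation}\label{eq:psi}
a_1\psi_1\,\sZ_g(a)\equiv\sum_{T\ni1,\ |T|\geq2}a_T\,\zeta_{T*}\sZ_g(a/T).
\end{equation}
\end{lemma}

\begin{proof}
First let $a_1=0$. Then $\sH^2_g(a)\equiv0$ by Theorem~\ref{thm:star} and Lemma~\ref{lem:DRtaut}. The trivial graph contributes $0$, since the stratum is empty by the residue theorem. Graphs whose vertices all have genus less than $g$ contribute tautological and computable classes, by hypothesis. Any other graph has one edge, joining a vertex of genus $g$ to a rational vertex $v_0$ that carries the first leg. These graphs give the right side of \eqref{eq:psi}.

Now let $a_1>0$. Apply the first case to $b=(a_1+1,a_2,\ldots,a_n,0)$, with the last leg $\star$ as the pole:
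$$\sum_{T\ni\star,\ |T|\geq 2}b_T\,\zeta_{T*}\sZ_g(b/T)\equiv0.$$
We have $b/\{1,\star\}=a$, and we pull this relation back along $\zeta_{\{1,\star\}}$. The term $T=\{1,\star\}$ gives $-a_1\psi_1\sZ_g(a)$, by the self-intersection formula. The terms with $1\notin T$ are supported on disjoint divisors and give $0$. The remaining terms have $T=T'\cup\{\star\}$ with $1\in T'$ and $|T'|\geq2$. There the two divisors are transverse, and we get $a_{T'}\zeta_{T'*}\sZ_g(a/T')$.
\end{proof}

\subsection{Unmarked double zeros}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Write \eqref{eq:psi} for $\tilde a=(a,3^N)$ and apply $\frac1{N!}\pi_{N*}$. For $T\ni1$, there are three possibilities for the class $\frac1{N!}\pi_{N*}\zeta_{T*}\sZ_g(\tilde a/T)$.
\begin{itemize}
\item If $T\subset\{1,\ldots,n\}$, it is $\zeta_{T*}\sF_g(a/T)$.
\item If $T=\{1,j\}$ with $j>n$, it is $\frac1N\sF_g(a')$, where $a'=(a_1+2,a_2,\ldots,a_n)$.
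\item Otherwise it is $0$, because $\pi_N$ has positive-dimensional fibers on the factor $\oM_{0,|T|+1}$.
\end{itemize}
So the right side of \eqref{eq:psi} becomes
$$(a_1+2)\,\sF_g(a')+\sum_{T\ni1,\ |T|\geq2}a_T\,\zeta_{T*}\sF_g(a/T).$$
On the left, $\psi_1-\pi_N^*\psi_1$ is the sum of the rational tail divisors with $T\cap\{1,\ldots,n\}=\{1\}$. By Lemma~\ref{lem:tail} and the list above, the left side becomes $a_1\psi_1\sF_g(a)+a_1\sF_g(a')$. This also holds, trivially, for $a_1=0$. Subtracting gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We have $\sZ^1_g(a)=\epsilon_*\sZ_g(a)$. So by Lemma~\ref{lem:reduction} it is enough to show that $\sZ_g(a)\equiv0$ for positive $a$. We use induction on $g$. There is no positive $a$ in genus $0$. In genus $1$ we have $a=(1^n)$, and the lift is a component of $\oX^2_1(a)$.

Let $g\geq2$. The hypothesis of Theorem~\ref{thm:recursion} holds by induction and Lemma~\ref{lem:reduction}. We show that $\sF_g(a)\equiv0$ for all positive $a$, by induction on $n$ and then on $|a|$. The case $N=0$ is the statement we want.

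The class $\sF_g(1^n)$ has codimension $0$. The stratum with $g-1$ double zeros has dimension $3g-3$, and the other strata with only zeros of even order are smaller. So a general spin curve of either parity has at most one section up to scale, and such a section has simple zeros. Hence $\sF_g(1^n)$ is the fundamental class of the space of odd spin curves.

Any other positive vector is, up to order, of the form $(a_1+2,a_2,\ldots,a_n)$ with $a_1\geq0$. Every term with non-zero coefficient on the right side of Theorem~\ref{thm:recursion} involves a positive vector that is either shorter, or of the same length and of smaller sum.
\end{proof}

\section{Classes of connected components}\label{sec:components}

In this section we prove Theorem~\ref{thm:components}. A component is \emph{primitive} if its differentials are not powers of $k'$-differentials with $k'<k$. It is \emph{hyperelliptic} if its curves are hyperelliptic and the divisor of the differential is invariant under the involution.

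\subsection{The classification}
Let $g\geq2$, and assume that no order $a_i-k$ is zero. We call the following strata \emph{sporadic}; they are listed by their orders.
\begin{itemize}
\item $k=2$, $g=3$: $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$.
\item $k=2$, $g=4$: $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$.
\item $k=3$, $g=3$: $(12)$, $(8,4)$, $(4,4,4)$.
\end{itemize}
A parity is defined on $\M_g(a,k)$ in two cases.
\begin{enumerate}
\item[(P1)] The integer $k$ and all $a_i$ are odd.
\item[(P2)] We have $k=1$ and, up to order, $a=(b,0,0)$ with all $b_i$ positive and odd. Gluing the two simple poles gives a point of $\oM_{g+1}(b)$, and the parity is that of the nearby smooth differentials \cite{Boi}.
\end{enumerate}
We use the following consequence of \cite[Theorem 1.1]{AA}. \emph{A non-sporadic stratum has at most one primitive non-hyperelliptic component of each parity in cases (P1) and (P2), and at most one such component in all other cases.}

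\subsection{Two simple poles}
Case (P2) is not covered by \cite[Theorem 1.1]{HPS}. We reach it by restricting to a boundary divisor, as in \cite{Wong}.

\begin{lemma}\label{lem:P2}
In case (P2), the difference $[\oM_g(b,0,0)]^\pm$ of the classes of the even and odd parts is tautological and computable.
\end{lemma}

\begin{proof}
Let $B$ be the multi-scale compactification of $\M_{g+1}(b)$ \cite{BCGGM3}. It is smooth, so the parity extends to a locally constant sign on it. Consider the pull-back of $[\oM_{g+1}(b)]^\pm$ under the gluing map $\oM_{g,n}\to\oM_{g+1,n-2}$. It is tautological and computable. It is also a sum over the boundary divisors $D$ of $B$ with a chosen oriented non-separating edge $e$. Each term is the signed push-forward of $[D]$, multiplied by the order of $t_e$ along $D$.

Along the horizontal divisor this order is $1$, and the contribution is $[\oM_g(b,0,0)]^\pm$. Every other divisor has a two-level graph, and the order is $\mathrm{lcm}_{e'}(I(e'))/I(e)$. By \cite[\S5]{CSS} and \cite{Wong}, there are two cases. If some edge has an even twist, then half of the prong-matchings are even and half are odd, so the contribution is zero. If all twists are odd, then the parity is the sum of the parities of the vertices. The contribution is then an explicit multiple of the glued signed classes of the two levels. Each level is a possibly disconnected stratum with odd entries and residue conditions. Signed classes of such strata are tautological and computable by \cite[Theorem 1.1 and Lemma 5.3]{HPS}. Subtracting these terms proves the lemma.
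\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
In genus $0$ the stratum is $\M_{0,n}$. In genus $1$, put $o_i=a_i-k$ and $c=\gcd(o_i)$. If $c=0$, the stratum is $\M_{1,n}$. Otherwise its components are distinguished by the order of the $c$-torsion line bundle $\cO(\sum(o_i/c)x_i)$ \cite{Boi,CG}. For $e\mid c$, the locus where this order divides $e$ is the stratum of $1$-differentials with orders $eo_i/c$. M\"obius inversion gives the class of each component.

Let $g\geq2$. Adding a marking of order zero replaces each component by its preimage under a forgetful map, so we may assume that there is no such marking. The stratum is the disjoint union of the primitive parts of the $\M_g(a/e,k/e)$, where $e$ runs over the common divisors of $k$ and the $a_i$. So it is enough to treat primitive components. By Theorem~\ref{thm:main}(1) and M\"obius inversion, the class of the primitive part is tautological and computable. In case (P1), taking the $e$-th power of a differential does not change its theta characteristic, so the same holds for the primitive part of each parity. In case (P2) it holds by Lemma~\ref{lem:P2}.

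Let $Z$ be a hyperelliptic component. The involution permutes the markings in the same way at all points of $Z$. The pointed hyperelliptic curves with this permutation form an irreducible locus. On it $\omega_a^{\otimes2}$ is trivial, so the triviality of $\omega_a$ is an open and closed condition. Hence this locus equals $Z$. Its closure is the image of a space of admissible double covers of genus $0$ curves with marked fibers. Such classes are tautological, by a constructive argument of Faber and Pandharipande \cite{FabPan}.

For a non-sporadic stratum, subtract the hyperelliptic components from the primitive part, taken with a fixed parity in cases (P1) and (P2). By the classification, at most one component remains. For a sporadic stratum we have $g\in\{3,4\}$ and $n\leq4$. Canning and Larson \cite{CL} proved that the whole Chow ring of $\oM_{g,n}$ is tautological when $3\leq g\leq7$ and $2g+n\leq14$. This covers the remaining cases. \qed

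\section{Non-tautological lifts}

We now prove Theorem~\ref{thm:main}(2) and Proposition~\ref{pr:hyp}. By Lemma~\ref{lem:operations}, for a weighted graph with two vertices $u$ and $v$, the operator
\begin{equation}\label{eq:Phi}
\Phi(\beta)=\pr_{u*}\big(\kappa_1(v)^{q}\cap\res_{\Gamma,w}(\beta)\big)
\end{equation}
preserves tautological classes for every $q\geq0$. Here $\pr_u$ is the projection to the factor of $u$. Recall that $\kappa_1$ is ample. We find an obstruction in genus $2$, and then use \eqref{eq:Phi} twice.

\subsection{Genus two}

\begin{lemma}\label{lem:genus2}
For $d\geq3$, the divisor class $\sZ^d_2((2,2))$ is not tautological.
\end{lemma}

\begin{proof}
Fix a general curve $C$ of genus $2$, with Jacobian $J$. The fiber $\Sigma$ of $\oX^d_2((2,2))$ over $C$ is the \'etale $J[d]$-cover of $C\times C$ pulled back from multiplication by $d$ under $(x_1,x_2)\mapsto\omega_C(-x_1-x_2)$. This map is surjective on $H_1$, so $\Sigma$ is connected. On the diagonal, the image in homology is $2H_1(J,\ZZ)$. So each component of the preimage of the diagonal is stable under the subgroup $2J[d]$.

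A tautological divisor class restricts on $\Sigma$ to a combination of these components and of classes from $C\times C$. It is therefore invariant under $2J[d]$, and this group is non-trivial because $d\geq3$. The class $\sZ^d_2((2,2))$ restricts to a positive multiple of the curve $\{(x,\iota x,\cO_C)\}$, where $\iota$ is the hyperelliptic involution. This curve has self-intersection $-2$ and is disjoint from its translates. So its class is not invariant.
\end{proof}

\subsection{The minimal stratum in genus four}

\begin{proposition}\label{pr:genus4}
Let $d\geq3$. For each component $Z$ of $\M_4((7))$, let $\widetilde Z\subset\oX^d_4((7))$ be its lift, and choose a rational number $c_Z>0$. Then $\sum c_Z[\widetilde Z]$ is not tautological.
\end{proposition}

\begin{proof}
Let $\Gamma$ have a vertex $u$ of genus $2$, a vertex $v$ of genus $1$ carrying the leg, and two edges between them. Let $w=2$ on both half-edges at $u$, and take $q=1$ in \eqref{eq:Phi}. Denote the branches of the nodes by $p_1,p_2$ on $C_u$ and $q_1,q_2$ on $C_v$.

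Since $\dim Z=7$, the class $\Phi([\widetilde Z])$ is a divisor on $\oX^d_2((2,2))$. By Lemma~\ref{lem:limit}, over smooth curves it is supported on the lifts of the strata $\M_2((I_1,I_2))$ with $I_1-2$ divisible by $d$. As $d\geq3$, these have codimension $2$ unless $I_1=I_2=2$. Hence
$$\Phi([\widetilde Z])=\gamma_Z\,\sZ^d_2((2,2))+\text{boundary divisors}.$$
By Lemma~\ref{lem:genus2}, it suffices to show that $\gamma_Z\leq0$ for all $Z$, with strict inequality for at least one $Z$.

Let $U\subset\M_{2,2}$ be the complement of the finitely many strata $\M_2((I_1,I_2))$ with $I_1\neq2$ that occur in limits of $Z$. Over $U$, every limit has weighting $w$. So $\gamma_Z$ is the coefficient of $\M_2((2,2))$ in the cycle $\pr_{u*}(\kappa_1(v)\cap\zeta_\Gamma^![B])$ over $U$, where $B$ is the multi-scale compactification of $Z$ \cite{BCGGM3}.

\emph{The excess class.} Let $D=B\times_{\oM_{4,1}}(U\times\oM_{1,3})$. It is locally defined in $B$ by the smoothing parameters $t_1,t_2$. Up to a unit, $t_i^2$ is the ratio of the scale of the differential at $q_i$ to its scale on $C_u$. On $B$ the scales are totally ordered by divisibility. So one of $t_1,t_2$ divides the other, and $D$ is locally a Cartier divisor. Let $N=N_1\oplus N_2$ be the normal bundle of $\zeta_\Gamma$, and let $Q=N/\cO(-1)$ on $\PP(N)$. The normal line of $D$ defines a map $f\colon D\to\PP(N)$, and the excess intersection formula gives
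$$\zeta_\Gamma^![B]=c_1(f^*Q)\cap[D].$$

Each component of $D$ has a two-level graph with $C_u$ on top. There is only one bottom vertex, since each bottom vertex must carry a marked zero. Write the differential on $C_u$ as $x_i\,dx_i$ at $p_i$, and the bottom differential as $\theta=(b_iy_i^{-3}+\cdots)\,dy_i$ at $q_i$. At a general point of the component, the image of $f$ satisfies
\begin{equation}\label{eq:direction}
t_1^2/b_1=t_2^2/b_2.
\end{equation}
So $f$ is determined up to sign by the stable curve. If there is a second top vertex, rescaling its differential moves the point of $D$ but not the curve, and the component is contracted by $f$. Hence only the components with graph $\Gamma$ contribute.

Fix a general point of $\M_2((2,2))$. The fiber of $f_*[D]$ over it is a non-negative combination of surfaces $S$. Each satisfies \eqref{eq:direction} and is generically finite over a component of $\oM_1((7,-2,-2))$. The number $\gamma_Z$ is the same combination of the numbers $\int_S\kappa_1(v)\,c_1(Q)$.

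\emph{The sign.} Put $R_i=\Res_{q_i}(\theta)/b_i$. This does not depend on the scale of $\theta$, and it is a rational section of $N_i^{-2}$ on $S$. Along any arc, a rescaling of $\theta$ converges near $q_i$ to a form with a pole of order exactly $3$. So $R_i$ is regular on the normalization of $S$. The residue theorem and \eqref{eq:direction} give $R_1t_1^2+R_2t_2^2=0$. Thus $(R_1,R_2)$ is a section of
$$\ker\big(N_1^{-2}\oplus N_2^{-2}\to\cO(2)\big)\simeq Q^{-2}.$$
It is non-zero by Lemma~\ref{lem:res}. Hence $\int_S\kappa_1(v)\,c_1(Q)\leq0$. The inequality is strict if the residues vanish at a point over $\M_{1,3}$, since $S$ is finite over $\M_{1,3}$.

Such a point exists. On an elliptic curve with $\wp'^2=h(\wp)$, let $c$ be a root of the quartic $3h'^2-2hh''$. Then $h(c)\neq0$. The form $dz/(\wp-c)^3$ has a zero of order $6$ and two triple poles, with residues $\pm\frac12(h^{-1/2})''(c)=0$. Finally, by \cite{BCGGM1}, every curve glued from $\M_2((2,2))\times\M_1((7,-2,-2))$ lies in $\oM_4((7))$, because the global residue condition is here the residue theorem. So the component containing this form is covered by a surface $S$ for some $Z$, and for this $Z$ we have $\gamma_Z<0$.
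\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
We have $d\geq3$. If $a$ is holomorphic, the part of $\sZ^r_g(a,k)$ of codimension $g-1$ is $\sZ^d_g(a/k)$, and it suffices to treat this part. So we may assume that the stratum has pure dimension $m$.

Let $\Gamma$ have one edge, joining a vertex $u$ of genus $4$ without legs to a vertex $v$ of genus $g-4\geq1$. It has a unique weighting $w$. The class $\res_{\Gamma,w}\sZ^r_g(a,k)$ is an effective cycle of dimension $m-1$, whose support is the whole intersection of the lift with this boundary divisor. By Lemmas~\ref{lem:limit} and~\ref{lem:dim}, the image of each of its components under $\pr_u$ has dimension at most $7$. If the dimension is $7$, the image is one of the lifts $\widetilde Z$ of Proposition~\ref{pr:genus4}, under the identification (c). Taking $q=m-8$ in \eqref{eq:Phi}, we get
$$\Phi\big(\sZ^r_g(a,k)\big)=\sum_Zc_Z[\widetilde Z],\qquad c_Z\geq0,$$
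with $c_Z>0$ as soon as some component dominates $\widetilde Z$.

We now use the results of Gendron and Tahar \cite{GT1,GT2,GT3}. In positive genus, and in the presence of a pole of order $8k$, every tuple of $k$-residues is realized, provided that it is non-zero at the poles of order $k$ and has sum zero when $k=1$. Since $\M_g(a,k)$ is non-empty, we are not in the case where $k=1$ and $a$ has a single pole, which is simple. So $\M_{g-4}((a,-7k),k)$ has a point with zero $k$-residue at the last marking.

Glue this point to any point of $\M_4((7))$. The result satisfies the global $k$-residue condition, so it lies in $\oM_g(a,k)$ by \cite{BCGGM1,BCGGM2}. Hence $c_Z>0$ for all $Z$, and Proposition~\ref{pr:genus4} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{pr:hyp}}
We restrict the class to a diagonal, following Graber and Pandharipande \cite{GP}. Let $\mathcal H\subset\oX^2_g$ be the closure, in the space of unmarked spin curves, of the locus of hyperelliptic curves with the theta characteristic $\frac{g-1}2g^1_2$. Suppose that the class in the proposition is tautological. Multiplying it by $\psi_1$ and forgetting both markings gives a positive multiple of $[\mathcal H]$. So $[\mathcal H]$ is tautological.

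Let $\Gamma$ have two rational vertices joined by $g+1$ edges. Consider the finite \'etale cover of $\M_{0,g+1}$ that parametrizes a square root $L$ of $\omega_{\PP^1}(\sum z_i)$ together with vectors $s_i\in L_{z_i}$ such that $\Res s_i^2=1$. Let $V$ be one of its components. Gluing $s_i$ to $\sqrt{-1}\,s_i'$ defines an \'etale map $V\times V\to\oX_{\Gamma,0}$. The $\psi$- and $\kappa$-classes vanish on $\M_{0,g+1}$. So, by the proof of Lemma~\ref{lem:operations}, tautological classes of positive codimension pull back to zero on $V\times V$.

On a hyperelliptic stable curve with graph $\Gamma$, the involution exchanges the two components and fixes every node, since its quotient has genus $0$. The quotient is then a smooth $\PP^1$, and the limit theta characteristic is the pull-back of $\cO(\frac{g-1}2)$. So the preimage of $\mathcal H$ in $V\times V$ is the diagonal. It has the expected codimension $g-2$. Hence the class of the diagonal is zero in $A^*(V\times V)$.

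On a smooth compactification $\overline V$ with boundary $\partial$, the diagonal is then equivalent to a cycle on $(\partial\times\overline V)\cup(\overline V\times\partial)$. As in \cite{BS}, such a correspondence acts by zero on holomorphic forms of top degree. So $\overline V$ has no such form. We now construct one.

Fix finite values of $z_1,z_2,z_3$, and let $s$ be a section of $L$ with $s^2=dz/\prod(z-z_j)$. Then $s_i=\sigma_is(z_i)$ with $\sigma_i^2=\prod_{j\neq i}(z_i-z_j)$. The rational function $y=\sigma_1\sigma_2\sigma_3\sigma_4/\prod_{i<j\leq4}(z_i-z_j)$ on $V$ satisfies
$$y^2=\prod_{j=5}^{g+1}(z_j-z_1)(z_j-z_2)(z_j-z_3)(z_j-z_4).$$
Since $g-3$ is even, this equation defines, birationally, the quotient of the $(g-3)$-rd fiber power of the Legendre family by the even sign changes. As $g-1$ is even and at least $6$, there is a non-zero cusp form $F$ of weight $g-1$ for $\Gamma(2)$. The form $F(\tau)\,d\tau\,du_1\cdots du_{g-3}$ is holomorphic on a smooth compactification of the fiber power, and it is invariant under the even sign changes. It descends to a smooth model of the quotient and pulls back to a non-zero holomorphic form of top degree on $\overline V$. This is a contradiction. \qed

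\end{document}
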